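\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\UU}{\mathbb{U}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\CCC}{\mathscr{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Ev}{\operatorname{Ev}}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}

\begin{document}

\title[Curves in linear systems through periods]{Curves in linear systems on abelian surfaces:\\ the correspondence theorem through periods}
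\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of T.~Blomme's correspondence theorem for genus $g$ curves in a fixed linear system on an abelian surface, and of his product formula for the multiplicity. To map a curve to an abelian surface is to impose a condition on its periods. Near the tropical limit, this condition and the constraints become monomial after a change of coordinates, so that neither log geometry nor obstruction theory is needed. We also show that for non-primitive classes the total count has to include some tropical curves with quadrivalent vertices, and we give their multiplicity.
\end{abstract}

\keywords{Enumerative geometry, tropical curves, abelian surfaces, period matrices}
\maketitle
\tableofcontents

\section{Introduction}

This paper contains a new proof of the main theorem of \cite{Blo2}, which expresses the number of curves of given genus in a linear system on an abelian surface as a count of tropical curves.

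\subsection{Curves in abelian surfaces}

\subsubsection{The enumerative problem} On an abelian surface, genus $g$ curves in a class $C$ move in families of dimension $g$. Prescribing the linear system removes two dimensions, and leaves a finite number $\N^{FLS}_{g,C}$ of curves through $g-2$ general points. J.~Bryan and N.~Leung \cite{BL} computed this number for primitive classes.

\subsubsection{Degeneration} A Mumford family $\CC A_t$ of abelian surfaces collapses onto a real torus $\TT A$ when $t$ goes to infinity. The curves that satisfy the constraints collapse onto piecewise linear graphs $h:\Gamma\to\TT A$, the tropical solutions. A \emph{correspondence theorem} says how many complex solutions lie above each tropical one.

\subsection{Correspondence theorems}

\subsubsection{Previous work} The first such theorem is due to G.~Mikhalkin \cite{Mik} and concerns toric surfaces. T.~Nishinou and B.~Siebert \cite{NS} developed an approach through log geometry. In an abelian surface the obstruction space is never zero. Nishinou \cite{Nis} overcame this with a semiregularity argument, and counted curves through $g$ points. Blomme \cite{Blo2} treated linear systems by adding to Nishinou's construction an integral formula for the line bundle of a curve. He then computed the multiplicity by expanding minors, as in \cite{Blo1}. We know of no other proof.

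\subsubsection{Statements} The notation is explained in Section \ref{sec:problem}. The integers $w_e$ are the weights of the edges and $\delta_\Gamma$ is their gcd. The $m_V$ are the vertex multiplicities, and $\Psi$ is the lattice map of \cite{Blo2}. Last, $\Lambda_\Gamma^\Sigma$ is the index in $H_1(\TT A,\ZZ)$ of the lattice spanned by the cycles of $\Gamma$ that avoid the marked points.

\begin{theom}[\ref{thm:corr} and \ref{thm:mult}]
For generic constraints, the number of complex solutions that tropicalize to a tropical solution $h:\Gamma\to\TT A$ is
$$m_\Gamma^\CC=|\ker\Psi_{\CC^*}|\prod_e w_e=\delta_\Gamma\Lambda_\Gamma^\Sigma\prod_V m_V.$$
\end{theom}

\begin{theom}[\ref{thm:total}]
The sum $N^{FLS}_{g,C}$ of these multiplicities equals $\N^{FLS}_{g,C}$. It is therefore independent of the generic constraints and of $\TT A$.
\end{theom}

\subsubsection{Crossings} One point of \cite{Blo2} has to be corrected. It is asserted there that all tropical solutions are simple, that is trivalent and immersed. This is true if $\TT A$ is generic and either $C$ is primitive or $g\leqslant3$. In general, curves glued at a transverse intersection point also give connected solutions. The two theorems above include these solutions, each such \emph{crossing} being counted as two trivalent vertices. Example \ref{ex:crossing} shows that the equality $N^{FLS}_{g,C}=\N^{FLS}_{g,C}$ fails if they are left out, whether the right-hand side counts stable maps or only irreducible curves.

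\subsection{Periods near the tropical limit}

\subsubsection{Idea of the proof} Glue spheres along $\Gamma$, with one parameter per edge. The glued curve maps to $\CC A_t$ in the required way if and only if $2g$ of its periods take prescribed values. One of these equations is redundant, because period matrices are symmetric, and this remark replaces the obstruction theory. The other $2g-1$ are independent and asymptotically monomial. An elementary lemma makes them exactly monomial, and a second use of the lemma does the same for the constraints. The lemma only needs the leading order of absolute values, so no formula for the line bundle is required. The solutions are then in bijection with the kernel of a morphism of diagonalizable groups.

\subsubsection{Related ideas} Lifting tropical curves by adjusting periods is the method of L.~Lang \cite{Lan} for curves in $(\CC^*)^n$, and D.~Speyer \cite{Spe} used uniformization to the same end. L.~Halle and S.~Rose \cite{HR} counted genus $g$ curves in abelian varieties of dimension $g=2,3$ through maps between Jacobians and the ambient variety. The asymptotics of periods are classical \cite{Fay}; see \cite{Iwa,Geo} for their tropical form. We also use the Ronkin function \cite{PR}, which is mentioned in a remark of \cite{Blo2}. Moments of edges, their Menelaus relation and their link with linear systems come from \cite{Mik2,Blo1,Blo2}. No result of \cite{Blo1,Blo2,Nis} is used in the proofs. We do not discuss the refined invariants of \cite{Blo2}.

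\subsection{Plan of the paper}

Section \ref{sec:curves} describes curves, their linear systems and their tropical limits. Section \ref{sec:problem} sets up the enumerative problem and states the theorems, which are proved in Section \ref{sec:proofs}. On a first reading one may assume that there are no crossings and skip Section \ref{sec:crossings}. Section \ref{sec:examples} gives two examples.

\section{Curves and linear systems}\label{sec:curves}

Let $N$ and $\Lambda$ be lattices of rank $2$, let $M$ be the dual of $N$, and let $\det$ be a generator of $\wedge^2M$. We write $N_K=N\otimes K$. A lattice embedding $S:\Lambda\to N_\RR$ defines the oriented torus $\TT A=N_\RR/S\Lambda$, whose intersection product is denoted by a dot. We fix $g\geqslant 2$ and a class
$$C=\sum\lambda_j\otimes n_j\in\Lambda\otimes N=\hom(M,\Lambda)$$
such that $\langle m,SCm'\rangle$ is symmetric and positive definite. The dual Chern class is $c(\lambda)=\sum(\lambda_j\cdot\lambda)\det(n_j,-)\in M$.

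Throughout, $t$ is a large real number and $T=\log t$. On any algebraic torus, $\Log$ is the coordinatewise logarithm of the absolute value, and $\Log_t=\Log/T$.

\subsection{Mumford families}

Let $A:\Lambda\to N_\CC$ be such that $\langle m,ACm'\rangle$ is symmetric, and set
$$Z_t=A+TS,\qquad \CC A_t=N_{\CC^*}/\exp(Z_t\Lambda).$$
We do not need $S$ to be integral. We have $H_1(\CC A_t,\ZZ)=N\oplus\Lambda$, and the periods of the $N_\CC$-valued form $\dd\log z$ are the $2i\pi n+Z_t\lambda$. We view $C$ as the class $\sum\lambda_j\wedge n_j\in H_2(\CC A_t,\ZZ)$. The symmetry of $Z_tC$ means that the holomorphic $2$-form vanishes on it.

By the Appell--Humbert theorem \cite{BiL}, the effective divisors in the class $C$ are the zero loci of the nonzero holomorphic functions $\theta$ on $N_{\CC^*}$ such that
\begin{equation}\label{eq:theta}
\theta(e^{Z_t\lambda}z)=\kappa(\lambda)\,e^{\frac12\langle c(\lambda),Z_t\lambda\rangle}z^{c(\lambda)}\theta(z)
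\end{equation}
for some $\kappa\in\Lambda^*_{\CC^*}=\hom(\Lambda,\CC^*)$. Multiplying $\theta$ by $z^m$ multiplies $\kappa$ by $e^{\langle m,Z_t-\rangle}$. The class of $\kappa$ modulo this action of $M$ is the \emph{linear system} of the divisor.

Deck transformations translate $\Log_tz$ by $S\lambda+O(1/T)$. Convergence in $\TT A$ is always read on lifts to $N_\RR$.

\subsection{Tropical curves}

\begin{defi}
A \emph{tropical curve} is a map $h:\Gamma\to\TT A$ from a connected finite metric graph with marked vertices $x_1,\dots,x_{g-2}$. Each oriented edge $e$, going from $e^-$ to $e^+$, has a length $\ell_e>0$, and $h$ is affine on it with slope $u_e\in N\setminus\{0\}$. The outgoing slopes at each vertex add up to $0$ (balancing). Unmarked bivalent vertices are erased. The \emph{genus} is $b_1(\Gamma)$.
\end{defi}

We view the elements of $H=H_1(\Gamma,\ZZ)$ as flows $\gamma=(\gamma_e)$. By balancing, $u(m)=(\langle m,u_e\rangle)_e$ is a flow for each $m\in M$. The \emph{degree} of $h$ is $h_*\circ u\in\hom(M,\Lambda)$. Following $h$ along a cycle gives
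\begin{equation}\label{eq:cycle}
\sum_e\gamma_e\ell_eu_e=Sh_*\gamma\qquad(\gamma\in H).
\end{equation}

Let $h$ have degree $C$, and lift it to a periodic curve in $N_\RR$. Fix a basis of $\Lambda$ and a general point $o\in N_\RR$, so that the segments $[o,o+S\lambda]$ are transverse to the curve for $\lambda$ in the basis. By balancing, there is a unique convex piecewise affine function $\Theta$ that vanishes near $o$ and whose slope jumps by $\pm\det(u_e,-)$ across each edge. It satisfies
$$\Theta(x+S\lambda)=\Theta(x)+\langle c(\lambda),x+\tfrac12S\lambda\rangle+k(\lambda)$$
for some $k\in\Lambda^*_\RR$. The class of $k$ modulo $M$ is the \emph{linear system} of $h$. Explicitly, for $\lambda$ in the basis,
\begin{equation}\label{eq:k}
k(\lambda)=\sum_e(e\cdot\lambda)\det(u_e,o+S\lambda-p_e)-\langle c(\lambda),o+\tfrac12S\lambda\rangle.
\end{equation}
The sum is over the lifted edges that meet $[o,o+S\lambda]$, and $p_e$ is any point of $e$.

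\subsection{Tropical limit}

We use three standard facts about stable pointed curves, for which we refer to \cite{ACG}.
\begin{enumerate}[label=(\alph*)]
\item A sequence of stable curves of given type has a convergent subsequence. So does a sequence of isomorphisms between two convergent sequences.
\item Separate some nodes of a stable curve, take a universal deformation of the resulting pointed curve, and choose coordinates $y,y'$ on the two branches of each of these nodes. Regluing along \emph{necks} $yy'=1/s$, with $s$ near $\infty$, gives a universal deformation of the stable curve.
\item In a family of genus $g$ nodal curves, the sections of the dualizing sheaf form a vector bundle of rank $g$.
\end{enumerate}
The neck of an edge $e$ has parameter $s_e$, and its coordinate $y$ is on the side of $e^-$.

\begin{prop}\label{prop:limit}
Let $f_t:\CCC_t\to\CC A_t$ be a sequence of genus $g$ stable maps in the class $C$ with $g-2$ marked points, where $t\to\infty$. After extraction, $\CCC_t$ converges to a stable curve, and contracting some edges of its dual graph yields a tropical curve $h:\Gamma\to\TT A$ with the following properties.
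\begin{itemize}[label=$\circ$]
\item For each edge, $\log_t|s_e|\to\ell_e$. On its neck, $f_t^*\dd\log z=-u_e\frac{\dd y}{y}+\dd F$ with $F=o(T)$.
\item On the component of the complement of these necks that corresponds to a vertex $V$, the map $\Log_t\circ f_t$ converges uniformly to $h(V)$.
\end{itemize}
\end{prop}

\begin{proof}
Rational components are contracted by $f_t$, so $\CCC_t$ is stable and we may assume that it converges. Put $\omega=f_t^*\dd\log z$. Its squared $L^2$-norm is the value of a constant $2$-form on $C$, hence is $O(T)$. It follows that $\omega=O(\sqrt T)$ pointwise outside the necks.

The period of $\omega$ around a neck is thus $O(\sqrt T)$. This is too small to have a component in $Z_t\Lambda$, so $\omega=-u_e\frac{\dd y}{y}+\dd F$ on the neck, with $u_e\in N$. Splitting $F$ into power series in $y$ and in $y'$, the Cauchy estimates give $F=O(\sqrt T)$. The two terms of $\omega$ are orthogonal, so $|u_e|^2\log|s_e|=O(T)$ whenever $u_e\neq0$.

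After extraction, each neck is therefore of one of two kinds. Either $u_e$ is a nonzero constant and $\log_t|s_e|$ has a finite positive limit $\ell_e$, or $\Log_t\circ f_t$ varies by $o(1)$ along the neck. Contract the edges of the second kind, and extract again so that the images of the vertices converge. Balancing is Stokes' formula for $\omega$.
\end{proof}

A sequence \emph{tropicalizes to $h$} if all the limits obtained in this way from its subsequences are isomorphic to $h$.

\subsection{From curves to linear systems}

\begin{prop}\label{prop:system}
In Proposition \ref{prop:limit}, the curve $h$ has degree $C$. Let $\theta_t$ define $f_{t*}[\CCC_t]$, normalized by a monomial so that it has no winding on the torus $\Log_t^{-1}(o)$. Then its character $\kappa_t$ satisfies $\Log_t\kappa_t\to k$.
\end{prop}

\begin{proof}
Let $R_t(x)$ be the mean of $\log_t|\theta_t|$ on $\Log_t^{-1}(x)$. This function is convex, since $\log|\theta_t|$ is plurisubharmonic. If the torus $\Log_t^{-1}(x)$ misses the curve, let $\nu_t(x)\in M$ be the winding class of $\theta_t$ on it. Near this torus, $\theta_tz^{-\nu_t(x)}$ has a holomorphic logarithm, whose mean is its constant Laurent coefficient. Hence $R_t$ is affine near $x$, with slope $\nu_t(x)$.

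Move along the segment $[o,o+S\lambda]$. By the argument principle, the variation of $\langle\nu_t,n\rangle$ is the intersection number of the curve with the cylinder swept out by a circle of class $n$. Only the necks of the crossed edges contribute. Scaling $F$ down to $0$ does not change the contribution of a neck, and turns it into $y\mapsto ay^{-u_e}$. Across this binomial curve the winding class jumps by $(e\cdot\lambda)\det(u_e,-)$, as the slope of $\Theta$ does.

So $R_t$ and $\Theta$ eventually have the same slope at each point of the segment that is not on $h$. By \eqref{eq:theta} the total jump is $c(\lambda)$, so $h$ has degree $C$. By convexity the derivatives of $R_t$ along the segment are uniformly bounded, so $R_t(o+S\lambda)-R_t(o)\to\Theta(o+S\lambda)$. By \eqref{eq:theta} again, this difference equals $\log_t|\kappa_t(\lambda)|+\langle c(\lambda),o+\frac12S\lambda\rangle+o(1)$.
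\end{proof}

\section{Enumerative problem and counts}\label{sec:problem}

\subsection{Enumerative problem}

The \emph{tropical constraints} are a configuration $\P=(p_i)$ of $g-2$ points of $\TT A$ and a linear system $k$. The \emph{complex constraints} are a configuration $\P_t=(p_{i,t})$ in $\CC A_t$ and a linear system $\kappa_t$, with representatives such that $\Log_t(\P_t,\kappa_t)\to(\P,k)$.

A \emph{complex solution} is an isomorphism class of genus $g$ stable maps $f$ to $\CC A_t$, with $f(x_i)=p_{i,t}$ and whose image cycle belongs to $\kappa_t$. A \emph{tropical solution} is a tropical curve of degree $C$ and genus at most $g$ in the linear system $k$, with $h(x_i)=p_i$. By Propositions \ref{prop:limit} and \ref{prop:system}, limits of complex solutions are tropical solutions.

\subsubsection{Deformations} For a tropical curve with edge set $E$ and an abelian group $K$, written additively, put
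$$D(K)=\Big\{(l,\phi)\in K^E\oplus\bigoplus_VN_K\ :\ \phi_{e^+}-\phi_{e^-}=u_e\otimes l_e\text{ for all }e\Big\}.$$
The \emph{moment} of $e$ is $\mu_e=\det(u_e,\phi_{e^-})=\det(u_e,\phi_{e^+})$. By balancing, $\mu$ is a flow with values in $K$. Identifying $\lambda'\in\Lambda$ with the form $\lambda\mapsto\lambda\cdot\lambda'$, we define
$$\ev_K:D(K)\longrightarrow N_K^{g-2}\oplus\Lambda^*_K,\qquad (l,\phi)\longmapsto\big((\phi_{x_i})_i,h_*\mu\big).$$
A small element of $D(\RR)$ deforms $h$ into a curve $h+\phi$. By \eqref{eq:k}, the marked points and the linear system are then translated by its image under $\ev_\RR$. We call $h$ \emph{regular} if $\ev_\RR$ is onto.

\subsubsection{Form of the solutions} A \emph{crossing} is a quadrivalent vertex with outgoing slopes $\pm u_1,\pm u_2$, where $\det(u_1,u_2)\neq0$, whose removal separates the branch $\pm u_1$ from the branch $\pm u_2$. A regular solution without crossings is called \emph{simple}.

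\begin{prop}\label{prop:form}
A regular solution has genus $g$. Its marked vertices are distinct and bivalent. Every other vertex is either trivalent with non-collinear slopes, or a crossing. The maps $h_*:H_1(\Gamma\setminus\{x_i\},\RR)\to\Lambda_\RR$ and $\ev_\RR$ are bijective.
\end{prop}

\begin{proof}
Let $d_V\in\{1,2\}$ be the rank of the slopes at $V$, and let $W\subset H_\RR$ be the space of moment flows. Since $\ev_\RR$ is onto, the $x_i$ are distinct. Moreover, $h_*\mu$ and the moments of the edges at the $x_i$ give $2+\sum d_{x_i}$ independent linear forms on $W$. Hence
$$g\leqslant2+\sum d_{x_i}\leqslant\dim W\leqslant b_1(\Gamma)\leqslant g.$$
So the genus is $g$, each $d_{x_i}$ is $1$, and $W=H_\RR$. The forms above are coordinates on $H_\RR$, which gives the statement on $h_*$.

Group the half-edges at $V$ according to the components of $\Gamma\setminus V$, and let $n_1,n_2,\dots$ be the sizes of the groups. The values of flows at $V$ are exactly the families with zero sum on each group. As the slopes form a nowhere zero flow, each $n_j$ is at least $2$. As every flow is a moment flow, $\sum(n_j-1)\leqslant d_V$. This leaves a bivalent vertex, a trivalent vertex with $d_V=2$, or a crossing.

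Finally, if $\ev_\RR(l,\phi)=0$ then $\mu=0$. So $\phi$ vanishes at the unmarked vertices as well as at the marked ones, and $l=0$.
\end{proof}

We call the tropical constraints \emph{generic} if the $p_i$ are distinct and all solutions are regular.

\begin{prop}\label{prop:generic}
The generic constraints contain a dense open set, and they have finitely many solutions.
\end{prop}

\begin{proof}
The sum of the $|\det(u_e,S\lambda)|$ over the edges crossed by a general segment $[x,x+S\lambda]$ is $\langle c(\lambda),S\lambda\rangle$. Letting $x$ vary and $\lambda$ run through a basis, we see that slopes are bounded. Lengths are bounded too, since \eqref{eq:cycle} gives $\sum\ell_e\langle m,u_e\rangle^2=\langle m,SCm\rangle$. So there are finitely many types $(\Gamma,u,h_*)$. The curves of one type are parametrized by a bounded convex set. On this set the constraints are given by an affine map with linear part $\ev_\RR$. If the type is not regular, the image is nowhere dense. If it is regular, the affine map is injective.
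\end{proof}

\begin{rem}
Call $\TT A$ generic if the only classes $C'$ with $SC'$ symmetric are the rational multiples of $C$. A crossing splits $\Gamma$ into two balanced graphs. If $\TT A$ is generic, their degrees are positive multiples of $C$, so each has genus at least $2$. Thus, in a generic torus, all regular solutions are simple when $C$ is primitive or $g\leqslant3$.
\end{rem}

\subsection{Multiplicities}

Let $h$ be a regular solution. Orient the two branches at each crossing, with slopes $u_1$ and $u_2$. Replace the crossing by an edge $x$ of length $0$ and slope $u_1+u_2$, from a vertex carrying the two incoming half-edges to a vertex carrying the two outgoing ones. The resulting graph $\Gamma'$ has the same flows as $\Gamma$, and $\Gamma'=\Gamma$ if $h$ is simple. It has $2g-2$ trivalent vertices, $g-2$ marked vertices and $4g-5$ edges. From now on, $E$, $D$ and $\ev$ refer to $\Gamma'$.

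The last argument in the proof of Proposition \ref{prop:form} shows that $\ev_\RR$ is still injective. It is already onto on the subspace where all the $l_x$ vanish. Therefore
\begin{equation}\label{eq:D}
\dim D(\RR)=2g-2,\qquad\text{and}\qquad l_x=0\text{ on }D(\RR)\text{ for each crossing }x.
\end{equation}

The \emph{weight} $w_e$ is the lattice length of $u_e$, and $\delta_\Gamma=\gcd_ew_e$. For a trivalent vertex of $\Gamma'$, let $m_V$ be the absolute value of the determinant of two of its slopes. A crossing thus contributes $\det(u_1,u_2)^2$ to $\prod m_V$. Let $\Lambda_\Gamma^\Sigma$ be the index of $h_*H_1(\Gamma\setminus\{x_i\},\ZZ)$ in $\Lambda$. As in \cite{Blo2}, we consider
$$\Psi:\bigoplus_VN\longrightarrow\ZZ^E\oplus N^{g-2}\oplus\Lambda^*.$$
Its components are $\psi_e=\det(u_e/w_e,\phi_{e^+}-\phi_{e^-})$, the $\phi_{x_i}$, and the sums $\sum_e(\lambda\cdot e)\det(u_e,\phi_{e^-})$ along two loops $\lambda$ that are transverse to $h$ and form a basis of $\Lambda$. We write $\Psi_{\CC^*}=\Psi\otimes\CC^*$.

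\subsection{Statement of the results}

\begin{theo}\label{thm:corr}
Let $h:\Gamma\to\TT A$ be a regular tropical solution. For large $t$ there is a set $\S_t(h)$ of complex solutions, of cardinality
$$m_\Gamma^\CC=|\ker\Psi_{\CC^*}|\prod_{e\in E}w_e,$$
such that a sequence of complex solutions tropicalizes to $h$ if and only if it eventually lies in $\S_t(h)$. If $h$ is simple, these solutions have a smooth source.
\end{theo}

\begin{theo}\label{thm:mult}
We have $m_\Gamma^\CC=\delta_\Gamma\Lambda_\Gamma^\Sigma\prod_Vm_V$.
\end{theo}

Polarized abelian surfaces of the type of $C$, with a linear system and $g-2$ points, form an irreducible algebraic family. The number of complex solutions is constant on a dense Zariski open subset of it, and we denote this number by $\N^{FLS}_{g,C}$.

\begin{theo}\label{thm:total}
For any $\TT A$ as above and any generic tropical constraints, the sum $N^{FLS}_{g,C}$ of the $m_\Gamma^\CC$ over all tropical solutions equals $\N^{FLS}_{g,C}$. In particular, it depends neither on the constraints nor on $\TT A$.
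\end{theo}

\begin{rem}\label{rem:birational}
For generic constraints and large $t$, a solution with smooth source is birational onto its image, so it is an irreducible curve of geometric genus $g$. Otherwise, a sequence of solutions would factor through covers of some degree $d\geqslant2$ of curves of smaller genus. A tropical limit of the latter, with slopes multiplied and lengths divided by $d$, would be a solution of genus less than $g$.
\end{rem}

\begin{rem}
In \cite{Blo2}, $S$ is integral and the constraints are meromorphic in a complex parameter $t$. Our estimates are uniform in $\arg t$, which can be absorbed in $A$, and our solutions are simple zeros of holomorphic equations. In that setting the elements of $\S_t(h)$ are therefore the branches of the families counted in \cite{Blo2}.
\end{rem}

\section{Proof of the results}\label{sec:proofs}

\subsection{Almost monomial maps}

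Let $\chi:(\CC^*)^p\to(\CC^*)^q$ be a surjective morphism of tori. Let $U_t\subset\RR^p$ be convex open sets, and let $\rho_t\geqslant1$. Denote by $U_t^{(j)}$ the set of $z\in(\CC^*)^p$ such that $\Log z$ is at distance more than $j\rho_t$ from the complement of $U_t$.

\begin{lem}\label{lem:monomial}
Let $F_t:U_t^{(0)}\to(\CC^*)^q$ be holomorphic maps such that the oscillation of $\Log(F_t/\chi)$ is $o(\rho_t)$. For large $t$, there are a constant $a_t$ and an open embedding $\Phi_t:U_t^{(1)}\to(\CC^*)^p$, with image containing $U_t^{(2)}$, such that
$$F_t=a_t\cdot\chi\circ\Phi_t\qquad\text{and}\qquad\Phi_t(z)=z\cdot(1+o(1))\text{ uniformly.}$$
\end{lem}

\begin{proof}
In the coordinates $\zeta=\log z$ the domains are convex, and $\eta=\log(F_t/\chi)$ is a holomorphic function. Its real part has oscillation $o(\rho_t)$, so the gradient estimate for harmonic functions gives $\dd\eta=o(1)$ on $U_t^{(1)}$. The increments of $\eta$ under a basis of $2i\pi\ZZ^p$ are then $o(1)$ and lie in $2i\pi\ZZ^q$, so they vanish. Thus $\eta$ is a Laurent series in $z$. Its mean on every fiber of $\Log$ is its constant term $\eta_0$, hence $\eta-\eta_0=o(1)$ on $U_t^{(1)}$.

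Let $\sigma$ be a linear right inverse of the differential of $\chi$. Put $a_t=e^{\eta_0}$ and $\Phi_t(\zeta)=\zeta+\sigma(\eta(\zeta)-\eta_0)$. This map is $C^1$-close to the identity on a convex set and commutes with $2i\pi\ZZ^p$, so it induces an open embedding. Its image contains $U_t^{(2)}$ by the contraction principle.
\end{proof}

\subsection{Periods}

Let $h$ be a simple solution. Attach to each vertex a sphere with three special points: one for each adjacent edge, and the marked point if the vertex is bivalent. Glue these spheres along necks $yy'=1/s_e$. By (b), the resulting curves $\CCC_s$ form a universal deformation of the stable curve $\CCC_\infty$.

\begin{lem}\label{lem:periods}
For each $\gamma\in H$, there is a unique holomorphic form $\omega_\gamma$ on $\CCC_s$ of the form $-\gamma_e\frac{\dd y}{y}+\dd F$ on each neck. The pairing $Q_s(\gamma,\gamma')=\exp\int_{\gamma'}\omega_\gamma$ on $H$ is well defined, holomorphic in $s$, and symmetric. For some constants $a(\gamma,\gamma')\neq0$,
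$$Q_s(\gamma,\gamma')=a(\gamma,\gamma')\prod_{e\in E}s_e^{\gamma_e\gamma'_e}\cdot(1+o(1))\qquad\text{when all }s_e\to\infty.$$
\end{lem}

\begin{proof}
On $\CCC_\infty$, residues identify the sections of the dualizing sheaf with $H_\CC$. By (c), periods around the necks do the same for nearby $s$. This gives $\omega_\gamma$, holomorphic in the $1/s_e$. On a neck, $F$ is the sum of a power series in $y$ and one in $y'$, both holomorphic in the parameters. So the integral of $\omega_\gamma$ across the neck is $\gamma_e\log s_e$ plus a function that is holomorphic at $s=\infty$. Integrals along paths in the spheres are holomorphic there too, and the expansion follows.

Two lifts of $\gamma'$ to $\CCC_s$ differ by circles around the necks, whose periods lie in $2i\pi\ZZ$. So $Q_s$ is well defined. Choose a symplectic basis $(\beta_j,\alpha_j)$ of $H_1(\CCC_s,\ZZ)$ in which the $\alpha_j$ span the classes of these circles and the $\beta_j$ lift a basis $(\gamma^j)$ of $H$. The forms $\omega_{\gamma^j}/2i\pi$ are dual to the $\alpha_j$. The symmetry of $Q_s$ is thus Riemann's bilinear relation.
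\end{proof}

\subsection{Proof of the correspondence theorem for simple curves}\label{sec:simple}

Fix a vertex $V_0$, a base point on its sphere, and a lift of $h(V_0)$ to $N_\RR$.

\subsubsection*{Step 1: the equations} Say that $f:\CCC_s\to\CC A_t$ is \emph{of type $h$} if the circle around each neck has class $u_e$ and the induced map $H\to\Lambda$ is $h_*$. In that case $f^*\dd\log z^m=\omega_{u(m)}$. Hence $f^m=z^m\exp\int\omega_{u(m)}$, where $z\in N_{\CC^*}$ lifts the image of the base point. Conversely, this formula defines a map of type $h$ if and only if
\begin{equation}\label{eq:periods}
Q_s(u(m),\gamma)=e^{\langle m,Z_th_*\gamma\rangle}\qquad\text{for all }m\in M,\ \gamma\in H.
\end{equation}
Such a map has class $C$. Indeed, its class $\sum f_*\beta_j\wedge f_*\alpha_j$ lies in $C+\wedge^2N$, and the holomorphic $2$-form vanishes on this class and on $C$, but not on a generator of $\wedge^2N$.

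Both sides of \eqref{eq:periods} are characters of $M\otimes H$. For a basis $(m_1,m_2)$ of $M$, consider the primitive element
$$r=m_1\otimes\frac{u(m_2)}{\delta_\Gamma}-m_2\otimes\frac{u(m_1)}{\delta_\Gamma}\in M\otimes H.$$
The left-hand side is trivial on $r$ because $Q_s$ is symmetric. The right-hand side is trivial on $r$ because $Z_tC$ is symmetric. So \eqref{eq:periods} is an equation in the torus $\hom((M\otimes H)/r,\CC^*)$, which has dimension $2g-1$.

\subsubsection*{Step 2: solving them} The unknown $(s,z)$ lies in the torus $(\CC^*)^E\times N_{\CC^*}$, of dimension $4g-3$. By Lemma \ref{lem:periods}, the left-hand side of \eqref{eq:periods} is $a\cdot\chi\cdot(1+o(1))$, where $a$ is constant and $\chi$ is the morphism of tori
$$\chi(s,z):m\otimes\gamma\longmapsto\prod_es_e^{\langle m,u_e\rangle\gamma_e}.$$
The map $(l,\phi)\mapsto(l,\phi_{V_0})$ identifies $D(\CC^*)$ with $\ker\chi$. This kernel has dimension $2g-2$ by \eqref{eq:D}, so $\chi$ is onto.

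Take $0<\varepsilon<\min\ell_e$. Apply Lemma \ref{lem:monomial} with $\rho_t=1$ to the ball $U_t$ of radius $\varepsilon T$ around $T(\ell,h(V_0))$. In the new coordinates $\Phi_t$, equation \eqref{eq:periods} prescribes the value of $\chi$. By \eqref{eq:cycle}, this value is $\chi(t^\ell)$ times a convergent factor. The solutions thus form a coset $b_tD(\CC^*)$, where we can take
$$\Log b_t=T(\ell,h(V_0))+O(1).$$
Fix a small $\varepsilon'>0$. For $d\in D(\CC^*)$ with $|\Log_td|<\varepsilon'$, let $f_{t,d}$ be the map of type $h$ with parameters $\Phi_t^{-1}(b_td)$. If $\Log_td$ converges to $\phi\in D(\RR)$ along a sequence, then $f_{t,d}$ tropicalizes to $h+\phi$. Indeed, its limit has the same slopes, lengths and position of $V_0$ as $h+\phi$.

\subsubsection*{Step 3: the constraints} Let $\Ev_t(d)\in N_{\CC^*}^{g-2}\times\Lambda^*_{\CC^*}$ consist of the points $f_{t,d}(x_i)$, lifted along fixed paths of $\Gamma$ starting at $V_0$, and of the character of $f_{t,d}$, normalized as in Proposition \ref{prop:system}. This map is holomorphic, because a holomorphic family of divisors has a holomorphic Picard class and the winding class at $o$ is locally constant.

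Choose the representatives of $(\P,k)$ given in the same way by $h$, and those of $(\P_t,\kappa_t)$ accordingly. Propositions \ref{prop:limit} and \ref{prop:system} apply to every convergent sequence $\Log_td$, so uniformly in $d$ we have
$$\Log_t\Ev_t(d)=(\P,k)+\ev_\RR(\Log_td)+o(1).$$
As $\varepsilon'$ is small, $f_{t,d}$ is a solution if and only if $\Ev_t(d)=(\P_t,\kappa_t)$.

The identity component $D^0$ of $D(\CC^*)$ is a torus, and $\ev_{\CC^*}$ restricts to an isogeny on it. Apply Lemma \ref{lem:monomial} to $\Ev_t$ on each coset of $D^0$, this time with $\rho_t=\varepsilon'T/3$. In the new coordinates the equation reads $\ev_{\CC^*}(d)=v_t$, for a constant $v_t$ with $\Log_tv_t\to0$. It has $|D^0\cap\ker\ev_{\CC^*}|$ solutions in the coset, and they all satisfy $\Log_td\to0$. Summing over the cosets, we obtain $|\ker\ev_{\CC^*}|$ values of $d$. We let $\S_t(h)$ be the set of the corresponding maps, which tropicalize to $h$.

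Forgetting $l$ maps $\ker\ev_{\CC^*}$ onto $\ker\Psi_{\CC^*}$. Indeed, $\psi_e=1$ means that $\phi_{e^+}/\phi_{e^-}=l_e^{u_e}$ has a solution $l_e$, and there are then $w_e$ of them. Hence $|\ker\ev_{\CC^*}|=m_\Gamma^\CC$.

\subsubsection*{Step 4: each solution is found exactly once} Take a sequence of solutions that tropicalizes to $h$. Since $\Gamma$ has genus $g$, each of its vertices corresponds to a stable curve of genus $0$, here with three special points. The sources thus converge to $\CCC_\infty$ and are of the form $\CCC_s$. By Proposition \ref{prop:limit}, the maps are eventually of type $h$, with $\Log_t(s,z)\to(\ell,h(V_0))$. So they lie in $\S_t(h)$.

Suppose that for arbitrarily large $t$, two different values of $d$ give isomorphic maps. By (a), the isomorphisms converge after extraction, and the limit induces an automorphism of $\Gamma$ that preserves slopes and markings. This automorphism fixes a vertex. If $g>2$, it fixes $x_1$. If $g=2$ and $\Gamma$ has two vertices, their triples of outgoing slopes are opposite, hence different. Since the slopes at any vertex are pairwise distinct, the automorphism is trivial. The limit isomorphism is then the identity. By universality the two parameters $s$ agree and the isomorphism is the identity, so the two parameters $z$ agree as well. This contradiction proves Theorem \ref{thm:corr} for simple curves.\qed

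\subsection{Curves with crossings}\label{sec:crossings}

To a crossing $x$ we attach, instead of a sphere, the curve
$$\{1-X-Y+XY/s_x=0\}\subset\CC P^1\times\CC P^1,\qquad s_x\in\CC^*.$$
The first branch enters at $(0,1)$ and leaves at $(\infty,s_x)$. The second enters at $(1,0)$ and leaves at $(s_x,\infty)$. At these four points we use the coordinates $X$, $s_x/X$, $Y$ and $s_x/Y$. For $s_x\neq1$ the curve is a sphere whose special points have cross-ratio $s_x$. For $s_x=1$ it is a union of two lines, one for each branch. It is thus the universal curve over $\overline{M}_{0,4}$ minus two boundary points, and (b) applies.

Let $\gamma$ be a flow with values $\gamma_1,\gamma_2$ on the two branches, so that $\gamma_x=\gamma_1+\gamma_2$. When the $s_e$ of the edges of $\Gamma$ are infinite, $\omega_\gamma$ restricts to $\dd\log(X^{\gamma_1}Y^{\gamma_2})$ on this curve. In our coordinates, the leading coefficient of $X^{\gamma_1}Y^{\gamma_2}$ is $1$ at both entry points and $s_x^{\gamma_x}$ at both exit points. So the crossing contributes the factor $s_x^{\gamma_x\gamma'_x}$ to $Q_s(\gamma,\gamma')$. In other words, Lemma \ref{lem:periods} holds with the product taken over the edges of $\Gamma'$. Now only the parameters of the edges of $\Gamma$ go to infinity, and the estimate is uniform for $|\log|s_x||\leqslant B$, for any $B$.

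In Step 2, take $\varepsilon$ smaller than the nonzero lengths, and add the conditions $|\log|s_x||<B$ to the definition of $U_t$. By \eqref{eq:D}, $\log|s_x|$ is a linear function of $\Log\chi(s)$. So \eqref{eq:periods} and \eqref{eq:cycle} bound it, for large $t$, by a constant independent of $B$. Taking $B$ large, Steps 1 to 3 apply without change.

In Step 4, a crossing corresponds to a stable curve of genus $0$ with four special points, and we must exclude that it lies over one of the two missing points of $\overline{M}_{0,4}$. Suppose this happens at some crossings. Orient their branches so that the extra nodes are the edges $x$ of $\Gamma'$, and treat these nodes as ordinary necks, with parameters $s_x\to\infty$. Lemma \ref{lem:periods} and equation \eqref{eq:periods} still hold, so $\log|s_x|$ is bounded as above, which is absurd. Hence the $s_x$ converge in $\CC^*$, and obey the same bound. The rest of Step 4 is unchanged, and Theorem \ref{thm:corr} is proved.\qed

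\subsection{Multiplicity formula}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Let $\UU_w$ be the group of $w$-th roots of unity. We count in two ways the group
$$G=\Psi_{\CC^*}^{-1}\Big(\prod_e\UU_{w_e}\times\{1\}\times\{1\}\Big).$$

The condition $\psi_e^{w_e}=1$ says that both ends of $e$ give it the same moment. So an element of $G$ has a moment flow $\mu$ with values in $\CC^*$. This flow is trivial at the marked points and satisfies $h_*\mu=1$. There are $\Lambda_\Gamma^\Sigma$ such flows. Given one of them, there are $m_V$ choices for $\phi_V$ at each trivalent vertex, and $\phi_{x_i}=1$. Hence $|G|=\Lambda_\Gamma^\Sigma\prod m_V$.

In particular $\Psi_{\CC^*}$ has finite kernel. Its source and target have dimensions $6g-8$ and $6g-7$, so its image is a subtorus of codimension one. Balancing gives the relation $\sum w_e\psi_e=0$ over $\ZZ$, so this subtorus is $\{\prod\psi_e^{w_e/\delta_\Gamma}=1\}$. It meets $\prod\UU_{w_e}$ in the kernel of a surjection onto $\UU_{\delta_\Gamma}$. Hence $|G|=|\ker\Psi_{\CC^*}|\prod w_e/\delta_\Gamma$.
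\end{proof}

\subsection{Total count}

\begin{proof}[Proof of Theorem \ref{thm:total}]
The tropical solutions are finite in number and regular. For large $t$, the sets $\S_t(h)$ are disjoint, since their elements have different limits. They also contain every complex solution. Otherwise, a sequence of solutions outside them would have a subsequence that tropicalizes to some tropical solution, contradicting Theorem \ref{thm:corr}. So for large $t$ there are $N^{FLS}_{g,C}$ complex solutions.

When $A$ varies, $\CC A_t$ runs through an open subset of the moduli space of polarized abelian surfaces. Choose $A$ very general, and choose general arguments for the coordinates of $(\P_t,\kappa_t)$. For every large integer $t$, the number of complex solutions is then $\N^{FLS}_{g,C}$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{expl}
Take $g=2$, a diagonal matrix $S$, and $C=\mathrm{diag}(1,n)$. For each $w|n$, glue a horizontal circle of weight $1$ to a vertical circle of weight $w$ that winds $n/w$ times. This curve has a single vertex, which is a crossing, and its multiplicity is $\frac nw\cdot w^2$. It has $n$ translates in a given linear system. These curves contribute $n^2\sum_{w|n}w$, which is the value of $\N^{FLS}_{2,C}$ found in \cite{BL}.
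\end{expl}

\begin{expl}\label{ex:crossing}
Crossings also occur in generic tori. Let $\Gamma_0$ be a theta graph with slopes $(1,0)$, $(0,2)$, $(-1,-2)$ and general lengths. Embed $\Lambda=H_1(\Gamma_0,\ZZ)$ in $N_\RR$ by \eqref{eq:cycle}, and let $C_0$ be the degree of $\Gamma_0$ in the resulting torus, which is generic. Glue two general translates of $\Gamma_0$ at one intersection point $x$, and mark a point on each of them, on non-parallel edges.

We get a curve $h$ of genus $4$ and degree $2C_0$. The two cycles that avoid the marked points form a basis of $\Lambda$, so $\ev_\RR$ is injective. The two translations and the two marked points give six parameters, so $h$ is regular. After a small deformation, it is a solution for generic constraints. Any two non-parallel slopes have determinant $\pm2$, so $m_\Gamma^\CC=2^4\cdot2^2=64$. The simple solutions alone therefore do not add up to $\N^{FLS}_{4,2C_0}$.

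They do not add up to the number of irreducible curves either. The lattice $M\otimes H$ is the direct sum of the lattices of the two copies of $\Gamma_0$. Setting $s_x=-1$ and all other $s_e=1$ gives a character $\chi(s)$ of it. This character is trivial on the element $r$ of each copy, because $\det(u_1,u_2)$ is even. As $\chi$ is onto for each copy, the character can be cancelled using the other edges. So $D(\CC^*)$ contains an element with $l_x=-1$. By Step 3, all components of $D(\CC^*)$ carry the same number of solutions, and $l_x$ is constant on each. It follows that $s_x\neq1$ for at least $32$ of the $64$ solutions. These have a smooth source. By Remark \ref{rem:birational}, they are irreducible curves of genus $4$, and their tropical limit is not simple.
\end{expl}

\end{document}
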